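\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\mc}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Li}{\mathrm{L}^{\infty}}
\newcommand{\Lt}{\mathrm{L}^{2}}
\newcommand{\btp}{\mathbin{\overline{\boxtimes}}}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\ball}{ball}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
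\numberwithin{equation}{section}

\begin{document}
\title{Kaplansky density for braided tensor products over quantum groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Commer and Krajczok proved that the braided simple tensors of two von Neumann algebras, acted on by locally compact quantum groups with a bicharacter, span a weak$^*$-dense subspace of a von Neumann algebra. We strengthen the conclusion of this theorem and weaken its hypotheses. We construct the braided tensor product over a base von Neumann algebra, for actions of paired measured quantum groupoids. We prove that each of its elements $x$ is a strong$^*$ limit of finite sums of simple tensors of norm at most $\|x\|$, although the norm closure of these sums need not be an algebra. The underlying density theorem requires an action on only one of the two algebras. We also treat non-self-adjoint algebras. For a quantum group $\GG$ paired with its dual, the product of two invariant dual operator algebras is always an algebra if and only if $\GG$ and $\wh\GG$ have the approximation property.
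\end{abstract}

\maketitle

\section{Introduction}

Computations in a tensor product of von Neumann algebras are usually made on finite sums of simple tensors and then extended by continuity. These sums form a $*$-algebra, so Kaplansky's theorem allows one to approximate without increasing norms. When the tensor product is twisted by a quantum symmetry, the two factors stop commuting, and reordering a product gives at best an infinite series. It is then unclear whether sums of simple tensors approximate everything that the two factors generate, and even less clear whether norms can be controlled.

De Commer and Krajczok answered the first question for quantum groups. Let locally compact quantum groups $\GG_1,\GG_2$ act on von Neumann algebras $M_1,M_2$. A bicharacter in $\Li(\wh\GG_1)\bar\otimes\Li(\wh\GG_2)$ determines representations $\iota_1,\iota_2$ of $M_1,M_2$ on a common Hilbert space. Their main result \cite[Theorem 4.9]{DK1} says that the $\sigma$-weak closure $M_1\btp M_2$ of $\lin\iota_1(M_1)\iota_2(M_2)$ is a von Neumann algebra.

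We improve this result in three ways. First, we answer the second question:
\begin{equation}\label{eq:intro}
\ball\bigl(\lin\iota_1(M_1)\iota_2(M_2)\bigr)\ \text{ is $\sigma$-strong$^*$ dense in }\ \ball\bigl(\iota_1(M_1)\vee\iota_2(M_2)\bigr).
\end{equation}
Kaplansky's theorem does not apply directly, since the norm closure of the span may be neither an algebra nor self-adjoint (Proposition \ref{prop:nonreg}). Second, we prove \eqref{eq:intro} for actions of the measured quantum groupoids of Lesieur and Enock \cite{Le,E1} (Theorem \ref{thm:main}). This class contains measured groupoids, finite quantum groupoids and the quantum transformation groupoids of \cite{ET}. The product is now taken over a base $B\subseteq M_1,M_2$, which need not be abelian, atomic or central. Bicharacters are replaced by \emph{pairings}. Every bicharacter gives a pairing, and every measured quantum groupoid is paired with its dual. Third, the action on the second algebra and the pairing can be dropped. It is enough that the second algebra is generated by slices of a self-adjoint set of operators which commute with the range of the first action (Theorem \ref{thm:one}).

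We also determine how far the theorem extends beyond self-adjoint algebras. The two orders of multiplication give the same closed span for any two \emph{non-degenerate} weak$^*$-closed subspaces (Theorem \ref{thm:exchange}). For a quantum group paired with its dual we show that non-degeneracy is necessary, and that it can be omitted exactly when the quantum group and its dual have the approximation property (Theorem \ref{thm:AP}). Finally, Proposition \ref{prop:hadamard} shows that even $\sigma$-weak density can fail if the twist is only assumed to be a biunitary compatible with both algebras.

Twisted tensor products of $\mathrm{C}^*$-algebras were constructed in \cite{NV,MRW}, and special cases of the von Neumann algebraic construction appeared in \cite{Ho,Mo}. For \emph{regular} quantum groups one can deduce \eqref{eq:intro} from the $\mathrm{C}^*$-algebraic theory by passing to the continuous parts of the actions (cf.\ \cite{BSV}); we assume no regularity. After \cite{DK1}, the standard form of $M_1\btp M_2$ was found in \cite{DK2}, where quantum groupoids over $\CC^2$ serve as a tool but the product is still taken over $\CC$. Crossed products of dual operator spaces were related to the approximation property by Andreou \cite{An} for groups and by Crann, De Ro and Krajczok \cite{CDK} for quantum groups. Theorem \ref{thm:AP}(2) depends on the latter work. We know of no earlier form of \eqref{eq:intro} for non-regular quantum groups, or of \cite[Theorem 4.9]{DK1} over a base.

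Two ingredients of our argument are borrowed. The idea that the two factors commute after tensoring with a second pair of representations is due to Meyer, Roy and Woronowicz \cite{MRW}, and our pairings are modelled on their Heisenberg and anti-Heisenberg pairs. As in \cite{DK1}, we use a biduality theorem. The new ingredient is a closure operation, based on the non-commutative Egorov theorem, which lets us multiply and rearrange weakly convergent series as though they converged in norm.

Section \ref{sec:prelim} collects the facts about relative tensor products and quantum groupoids that we use. The closure operation is the subject of Section \ref{sec:egorov}. In Section \ref{sec:btp} we define the braided tensor product over a base, prove the density theorems and construct the pairings. Section \ref{sec:spaces} deals with dual operator spaces, and Section \ref{sec:examples} contains two examples.

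We write $[\mc S]$ for the $\sigma$-weakly closed linear span of a set of operators, $\overline{\lin}\,\mc S$ for its norm closed span, and $\vee$ for the generated von Neumann algebra. A subspace $S$ of a von Neumann algebra $P$ is \emph{Kaplansky dense} if its unit ball $\ball(S)$ is $\sigma$-weakly dense in $\ball(P)$. By convexity, this is the same as $\sigma$-strong$^*$ density. A \emph{row--column sum} is a series $\sum_k x_ky_k$ in which $\sum_k x_kx_k^*$ and $\sum_k y_k^*y_k$ are bounded. It converges $\sigma$-weakly and has norm at most $\|\sum_k x_kx_k^*\|^{1/2}\|\sum_k y_k^*y_k\|^{1/2}$. Representations are normal and unital, $\Sigma$ is the flip, and legs are numbered in square brackets.

\section{Preliminaries}\label{sec:prelim}

\subsection{Relative tensor products and slices}
Let $B$ be a von Neumann algebra, $b$ an anti-representation of $B$ on $\sL$, and $a$ a representation of $B$ on $\sK$. The relative tensor product \cite[Section IX.3]{T2} is denoted by $\sL\,{}_b\!\otimes_a\sK$ or $\sL\otimes_B\sK$. Let $\mc I(\sL)=\mc I(\sL,b)$ and $\mc I(\sK)=\mc I(\sK,a)$ be the spaces of bounded right, respectively left, module maps from $\Lt(B)$ into $\sL$ and $\sK$. Elements $r\in\mc I(\sL)$ and $e\in\mc I(\sK)$ give operators
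\[
r_{[1]}=r\otimes1\colon\sK\to\sL\otimes_B\sK,\qquad e_{[2]}=1\otimes e\colon\sL\to\sL\otimes_B\sK .
\]
For $r,s\in\mc I(\sL)$, $n\in B$, $t\in b(B)'$ and $y\in a(B)'$ we have $r^*s\in B$ and
\begin{gather*}
r_{[1]}^*s_{[1]}=a(r^*s),\qquad r_{[1]}s_{[1]}^*=rs^*\otimes1,\qquad (rn)_{[1]}=r_{[1]}a(n),\\
(1\otimes y)r_{[1]}=r_{[1]}y,\qquad (t\otimes1)e_{[2]}=e_{[2]}t.
\end{gather*}
Symmetrically, $e_{[2]}^*f_{[2]}=b(\langle e,f\rangle)$, where $e^*f$ is right multiplication by $\langle e,f\rangle\in B$. The same notation is used for products over $B^{op}$.

A \emph{frame} is a family $(r_k)$ in $\mc I(\sL)$, or in $\mc I(\sK)$, with $\sum_k r_kr_k^*=1$. Frames exist because cyclic modules embed into $\Lt(B)$. The \emph{slices} of an operator $z$ on $\sL\otimes_B\sK$ are the operators $z_{r,s}=r_{[1]}^*zs_{[1]}\in\B(\sK)$. They determine $z$, and for any frame in $\mc I(\sL)$ we have the row--column sum
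\begin{equation}\label{eq:prod}
(zz')_{r,s}=\sum_k z_{r,r_k}z'_{r_k,s}.
\end{equation}
Put $\mc B=b(B)'\otimes1=[r_{[1]}s_{[1]}^*\mid r,s\in\mc I(\sL)]$. For a $\sigma$-weakly closed $a(B)$-bimodule $E\subseteq\B(\sK)$, put
\[
E^{\sL}=[r_{[1]}Es_{[1]}^*\mid r,s\in\mc I(\sL)]=\{z\mid z_{r,s}\in E\text{ for all }r,s\in\mc I(\sL)\}.
\]
The second equality follows by expanding $z$ in a frame. The space $E^{\sL}$ is a $\mc B$-bimodule. If $E$ is a von Neumann algebra containing $a(B)$, then $E^{\sL}$ is the fibre product $\B(\sL)*E$.

\begin{lemma}\label{lem:amp}
Assume that $\mc I(\sL)$ contains an isometry $v$, and let $E,F$ be bimodules as above.
\begin{enumerate}
\item The map $z\mapsto z_{v,v}$ sends $\ball(E^{\sL})$ onto $\ball(E)$.
\item $[E^{\sL}F^{\sL}]=[EF]^{\sL}$.
\item Let $\mc Z$ be a self-adjoint set of operators on $\sL\otimes_B\sK$, and let $N$ be the von Neumann algebra generated by $a(B)$ and the slices of $\mc Z$. Then $\mc B\vee\mc Z=N^{\sL}$.
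\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use $(v_{[1]}xv_{[1]}^*)_{v,v}=x$. In (2), the inclusion $\subseteq$ follows from \eqref{eq:prod}, and the other one from $r_{[1]}xys_{[1]}^*=(r_{[1]}xv_{[1]}^*)(v_{[1]}ys_{[1]}^*)$. In (3), the inclusion $\subseteq$ is clear. For the converse we may assume $1\in\mc Z$. Let $E$ be the $\sigma$-weakly closed span of the slices of $\mc Z$. It is a self-adjoint $a(B)$-bimodule containing $1$, and $E^{\sL}=[\mc B\mc Z\mc B]$. By (2), $\mc B\vee\mc Z$ contains $[E\cdots E]^{\sL}$ for products of every length, hence it contains $N^{\sL}$.
\end{proof}

\subsection{Measured quantum groupoids}
A measured quantum groupoid $\GG$ with base $B$ consists of a von Neumann algebra $\Li(\GG)$, an embedding $\alpha$ and an anti-embedding $\beta$ of $B$ into $\Li(\GG)$ with commuting ranges, and a coassociative comultiplication $\Delta\colon\Li(\GG)\to\Li(\GG)\,{}_\beta\!*_\alpha\Li(\GG)$ with $\Delta(\alpha(n))=\alpha(n)\otimes1$ and $\Delta(\beta(n))=1\otimes\beta(n)$. It is equipped with left and right invariant operator valued weights and a relatively invariant weight on $B$; see \cite[Chapter 3]{E1}. The case $B=\CC$ is that of locally compact quantum groups \cite{KV}.

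The dual $\wh\GG$ has base $B$, structure maps $\alpha,\wh\beta,\wh\Delta$, and the same standard space $\sH=\Lt(\GG)$. Let $J,\wh J$ be the two modular conjugations. Then $\wh\beta(n)=J\alpha(n^*)J$ and $\wh\alpha(n)=J\beta(n^*)J$ lie in $\Li(\GG)'$. We need the following facts. The second one is \cite[4.3(i)]{E2} applied to $\wh\GG$, and the others are in \cite[Chapter 3]{E1}.

\begin{itemize}
\item[(G1)] The pseudo-multiplicative unitary $W\colon\sH\,{}_\beta\!\otimes_\alpha\sH\to\sH\,{}_\alpha\!\otimes_{\wh\beta}\sH$ satisfies $\Delta(x)=W^*(1\otimes x)W$. For $e\in\mc I(\sH,\alpha)$ and $f\in\mc I(\sH,\beta)$, the operator $w_{e,f}=e_{[1]}^*Wf_{[1]}$ lies in $\Li(\wh\GG)$, and the pentagon equation gives $\wh\Delta(w_{e,f})=e_{[1]}^*W_{[13]}W_{[12]}f_{[1]}$.
\item[(G2)] The space $\overline{\lin}\{w_{e,f}^*\}$ contains a $\sigma$-weakly dense $\mathrm{C}^*$-subalgebra of $\Li(\wh\GG)$.
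\item[(G3)] $\Li(\GG)\cap\Li(\wh\GG)'=\beta(B)$. Equivalently, $\Li(\GG)'\vee\Li(\wh\GG)=\beta(B)'$.
\item[(G4)] The unitary $u=\wh JJ$ satisfies $\Ad(u)\wh\beta=\beta$ and $\Ad(u)\alpha=\wh\alpha$. The unitary
\[
V=(u\otimes1)\Sigma W\Sigma(u^*\otimes1)\colon\sH\,{}_{\wh\alpha}\!\otimes_\beta\sH\to\sH\,{}_\beta\!\otimes_\alpha\sH,
\]
which is the pseudo-multiplicative unitary of the commutant of $\wh\GG$, satisfies $\Delta(x)=V(x\otimes1)V^*$.
\end{itemize}

\subsection{Actions}\label{sec:actions}
A (left) \emph{action} of $\GG$ on $M\subseteq\B(\sK)$ is a pair of normal unital embeddings $a\colon B\to M$ and $\gamma\colon M\to\Li(\GG)\,{}_\beta\!*_aM$ with $\gamma(a(n))=\alpha(n)\otimes1$ and $(\id*\gamma)\gamma=(\Delta*\id)\gamma$. After a flip, this is an action of the opposite quantum groupoid in the sense of \cite[6.1]{E1}. The part of the biduality theorem that we need is \cite[11.5]{E1}:
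\begin{equation}\label{eq:bidual}
\gamma(M)\vee(\beta(B)'\otimes1)=M^{\sH}.
\end{equation}

Let $\rho$ be a faithful representation of $\Li(\GG)$ on $\sL$, and regard $\sL$ as a right $B$-module through $\rho\beta$. For $r,s\in\mc I(\sL)$, $e,f\in\mc I(\sK)$ and $m\in M$, write
\[
\gamma_{r,s}(m)=\bigl((\rho*\id)\gamma(m)\bigr)_{r,s}\in M,\qquad m^{e,f}=e_{[2]}^*\gamma(m)f_{[2]}\in\Li(\GG).
\]
For $\gamma=\Delta$ this defines $\Delta_{r,s}$. Slicing the outer legs of the action identity gives
\begin{equation}\label{eq:coass}
\gamma_{r,s}(m)^{e,f}=\Delta_{r,s}(m^{e,f}).
\end{equation}

We call $\rho$ \emph{large} if it is unitarily equivalent to a multiple of the representation on $\sH$ and $\mc I(\sL)$ contains an isometry. Any two faithful representations of a von Neumann algebra have unitarily equivalent amplifications, so $1\otimes\rho$ on $\ell^2(I)\otimes\sL$ is large for all sufficiently big sets $I$. A slice of $1\otimes z$ is a $\sigma$-weakly convergent sum of slices of $z$, so amplification does not change closed spans of slices. In particular, for a subspace $E\subseteq M$, the $a(B)$-bimodule
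\[
E_\circ=[\gamma_{r,s}(x)\mid x\in E,\ r,s\in\mc I(\sL)]
\]
does not depend on $\rho$. Amplifying \eqref{eq:bidual} and applying Lemma \ref{lem:amp}(1),(3), we obtain
\begin{equation}\label{eq:gen}
a(B)\vee M_\circ=M.
\end{equation}

\section{The Egorov closure}\label{sec:egorov}

No quantum groupoids appear in this section. We use Saitô's version of Egorov's theorem \cite{Sa}, in the form of \cite[Theorem II.4.13]{T1}.

\begin{theorem}\label{thm:egorov}
Let $R$ be a von Neumann algebra and $\mc C\subseteq R$ a bounded set with $0$ in its strong closure. For every projection $p\in R$, every $\phi\in R_*^+$ and every $\eps>0$, there are a projection $q\le p$ in $R$ and a sequence $(c_n)$ in $\mc C$ with $\phi(p-q)<\eps$ and $\|c_nq\|\to0$.
\end{theorem}

\begin{definition}
Let $R\subseteq\B(\sK)$ be a von Neumann algebra and $S\subseteq\B(\sK)$ a norm closed subspace with $SR\subseteq S$. For $x\in\B(\sK)$, consider the norm closed right ideal $I(x)=\{f\in R\mid xf\in S\}$. The \emph{Egorov closure} of $S$ over $R$ is
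\[
S^\sharp=\{x\in\B(\sK)\mid I(x)\text{ is $\sigma$-weakly dense in }R\}.
\]
\end{definition}

\begin{lemma}\label{lem:char}
For $x\in\B(\sK)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $x\in S^\sharp$.
\item[(b)] There is a bounded net $(c_\lambda)$ in $R$, converging strongly to $0$, such that $\dist(xf,S)\le\|c_\lambda f\|$ for all $f\in R$ and all $\lambda$.
\item[(c)] For every projection $p\in R$, every $\phi\in R_*^+$ and every $\eps>0$, there is a projection $q\le p$ in $R$ with $\phi(p-q)<\eps$ and $xq\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (a). The closed right ideal $I(x)$ has an increasing left approximate unit $(u_\lambda)$ of positive contractions. Its strong limit is a left unit for $I(x)$, hence equals $1$. Since $xu_\lambda f\in S$, condition (b) holds with $c_\lambda=\|x\|(1-u_\lambda)$. Theorem \ref{thm:egorov} shows that (b) implies (c). Finally, (c) with $p=1$ gives a net of projections in $I(x)$ converging to $1$, which implies (a).
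\end{proof}

\begin{lemma}\label{lem:sharp}
The Egorov closure has the following properties.
\begin{enumerate}
\item $\ball(S^\sharp)$ is contained in the $\sigma$-weak closure of $\ball(S)$.
\item $S^\sharp$ is a norm closed subspace containing $S$, and $S^\sharp R\subseteq S^\sharp$.
\item $S^\sharp$ contains every row--column sum $\sum_k x_ky_k$ with $x_k\in S$ and $y_k\in R$.
\item If $y\in\B(\sK)$ and $yS\subseteq S^\sharp$, then $yS^\sharp\subseteq S^\sharp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (c), each $x\in S^\sharp$ is a limit of elements $xq\in S$, where $q$ is a projection.

(2) Take $x_1,x_2,\ldots\in S^\sharp$ and $p,\phi,\eps$ as in (c). Choose projections $p=q_0\ge q_1\ge\cdots$ with $\phi(q_{n-1}-q_n)<2^{-n}\eps$ and $x_nq_n\in S$. Then $q=\bigwedge_n q_n$ satisfies $\phi(p-q)<\eps$ and $x_nq=(x_nq_n)q\in S$ for all $n$. Thus every element of $\overline{\lin}\{x_n\}$ satisfies (c). If $(c_\lambda)$ verifies (b) for $x$, and $y\in R$, then $(c_\lambda y)$ verifies (b) for $xy$.

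(3) Condition (b) holds with $c_F=\|\sum_k x_kx_k^*\|^{1/2}(\sum_{k\notin F}y_k^*y_k)^{1/2}$, where $F$ runs over finite sets of indices.

(4) Let $x\in S^\sharp$ and $f\in I(x)$. Then $yxf\in S^\sharp$, so $I(yxf)$ is dense in $R$. Since $fI(yxf)\subseteq I(yx)$, the closure of $I(yx)$ contains $f$. It therefore contains the dense set $I(x)$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $A,R\subseteq\B(\sK)$ be von Neumann algebras and $S=\overline{\lin}\,AR$. Then
\[
\mc Q=\{y\in\B(\sK)\mid yA\subseteq S^\sharp\}
\]
is a norm closed algebra containing $A$. If $\mc Y\subseteq\mc Q$ is self-adjoint, then $\ball(\mc Y'')$ is contained in the $\sigma$-weak closure of $\ball(S)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:sharp}(2),(4), we have $\mc Q=\{y\mid yS^\sharp\subseteq S^\sharp\}$, which gives the first assertion. Since $1\in A$, we have $\mc Q\subseteq S^\sharp$. So $S^\sharp$ contains the unital $*$-algebra generated by $\mc Y$. Apply Kaplansky's theorem to this algebra, and then Lemma \ref{lem:sharp}(1).
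\end{proof}

\section{Braided tensor product over a base}\label{sec:btp}

\subsection{General setup}
Let $\GG_1,\GG_2$ be measured quantum groupoids with the same base $B$ and with structure maps $\alpha_i,\beta_i,\Delta^i$.

\begin{definition}\label{def:pairing}
A \emph{pairing} of $\GG_1$ and $\GG_2$ consists of faithful representations $\pi_i$ of $\Li(\GG_i)$ on a Hilbert space $\sK_0$, and faithful representations $\rho_i$ of $\Li(\GG_i)$ on a Hilbert space $\sL$ $(i=1,2)$, such that:
\begin{itemize}
\item[(P1)] $\pi_1\alpha_1=\pi_2\alpha_2$ and $\rho_1\beta_1=\rho_2\beta_2$;
\item[(P2)] $\pi_i\beta_i(B)$ commutes with $\pi_j(\Li(\GG_j))$ for $i\ne j$;
\item[(P3)] the representations $(\rho_1*\pi_1)\Delta^1$ and $(\rho_2*\pi_2)\Delta^2$ on $\sL\otimes_B\sK_0$ have commuting ranges.
\end{itemize}
\end{definition}

Examples are given in Section \ref{sec:pairings}. Fix a pairing and actions $(a_i,\gamma^i)$ of $\GG_i$ on $M_i\subseteq\B(\sK_i)$. Choose frames $(e^i_p)_{p\in I_i}$ in $\mc I(\sK_i)$ and consider the matrices
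\[
\kappa_i(m)=\bigl(m^{e^i_p,e^i_q}\bigr)_{p,q}\in\Li(\GG_i)\bar\otimes\B(\ell^2(I_i))\qquad(m\in M_i).
\]
The map $\kappa_i$ is $\gamma^i$ conjugated by an isometry, so it is an injective normal $*$-homomorphism, in general not unital. The projection $\kappa_i(1)$ has entries $\beta_i(\langle e^i_p,e^i_q\rangle)$, and $\kappa_i(a_i(n))=(\alpha_i(n)\otimes1)\kappa_i(1)$. On $\sK_0\otimes\ell^2(I_1)\otimes\ell^2(I_2)$, put
\[
j_1(m)=\bigl((\pi_1\otimes\id)\kappa_1(m)\bigr)_{[12]},\qquad j_2(m)=\bigl((\pi_2\otimes\id)\kappa_2(m)\bigr)_{[13]}.
\]
By (P2), $j_1(1)$ commutes with $j_2(M_2)$ and $j_2(1)$ commutes with $j_1(M_1)$. Hence $j_1,j_2$ restrict to unital representations $\iota_1,\iota_2$ on the range $\sK$ of the projection $j_1(1)j_2(1)$. By (P1), $\iota_1a_1=\iota_2a_2$.

\begin{definition}
The \emph{braided tensor product of $M_1$ and $M_2$ over $B$} is the subspace
\[
M_1\btp_BM_2=[\iota_1(M_1)\iota_2(M_2)]\subseteq\B(\sK).
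\]
\end{definition}

\begin{remark}
The pair $(\iota_1,\iota_2)$ is independent of the frames and of the spaces $\sK_1,\sK_2$, up to amplification and unitary equivalence. Indeed, a change of frame conjugates $\kappa_i$ by a partial isometry with entries in $\beta_i(B)$, and by (P2) its image commutes with the other factor. Amplifying $\sK_i$ amplifies $\kappa_i$, and any two choices of $\sK_i$ have equivalent amplifications.
\end{remark}

\begin{lemma}\label{lem:commute}
The representations $\iota_1,\iota_2$ are faithful, and the representations $\theta_i=(\rho_i*\iota_i)\gamma^i$ on $\sL\otimes_B\sK$ have commuting ranges.
\end{lemma}

\begin{proof}
Suppose that $\iota_1(m)=0$, and let $x$ be an entry of $\kappa_1(m)$. By (P2), the set $\{n\in B\mid\pi_1(x)\pi_2\beta_2(n)=0\}$ is a $\sigma$-weakly closed two-sided ideal, so it equals $(1-c)B$ for a central projection $c$. Since $j_1(m)j_2(1)=0$, it contains every $\langle e^2_p,e^2_p\rangle$. Thus $a_2(c)e^2_p=e^2_pc=0$ for all $p$, which forces $c=0$. Hence $x=0$, and so $m=0$. The same argument applies to $\iota_2$.

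Let $m\in M_1$, $m'\in M_2$ and $r,s\in\mc I(\sL)$, and let $(r_k)$ be a frame in $\mc I(\sL)$. By \eqref{eq:prod}, it suffices to prove
\[
\sum_k j_1(\gamma^1_{r,r_k}(m))\,j_2(\gamma^2_{r_k,s}(m'))=\sum_k j_2(\gamma^2_{r,r_k}(m'))\,j_1(\gamma^1_{r_k,s}(m)).
\]
Take the $(p,q)$ entry in the second leg and the $(p',q')$ entry in the third leg. Put $x=\kappa_1(m)_{p,q}$ and $y=\kappa_2(m')_{p',q'}$. By \eqref{eq:coass}, the equation becomes
\[
\sum_k\pi_1(\Delta^1_{r,r_k}(x))\,\pi_2(\Delta^2_{r_k,s}(y))=\sum_k\pi_2(\Delta^2_{r,r_k}(y))\,\pi_1(\Delta^1_{r_k,s}(x)).
\]
This is the $(r,s)$-slice of the commutation relation (P3).
\end{proof}

\subsection{The density theorem}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\GG_1,\GG_2$ be paired measured quantum groupoids with base $B$, acting on von Neumann algebras $M_1,M_2$. Then $M_1\btp_BM_2$ is a von Neumann algebra, and $\lin\iota_1(M_1)\iota_2(M_2)$ is Kaplansky dense in it.
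\end{theorem}

We deduce it from a statement which involves a single action.

\begin{theorem}\label{thm:one}
Let $(a,\gamma)$ be an action of a measured quantum groupoid $\GG$ on $M\subseteq\B(\sK)$. Let $\rho$ be a faithful representation of $\Li(\GG)$ on $\sL$, and put $\theta=(\rho*\id)\gamma$. Let $\mc Z$ be any self-adjoint set of operators on $\sL\otimes_B\sK$ commuting with $\theta(M)$, and let $N$ be the von Neumann algebra generated by $a(B)$ and the slices of $\mc Z$. Then $\lin MN$ is Kaplansky dense in $M\vee N$.
\end{theorem}

The proof needs a way of moving generators of $\mc B=\rho\beta(B)'\otimes1$ past $\theta(M)$.

\begin{lemma}\label{lem:move}
Assume that $\rho$ is large. There is a set $\mc T\subseteq\mc B$ with the following properties.
\begin{enumerate}
\item $\overline{\lin}\,\mc T$ contains a self-adjoint set which generates the von Neumann algebra $\mc B$.
\item For $t\in\mc T$ and $m\in M$, either $t\theta(m)=\theta(m)t$, or $t\theta(m)$ is a row--column sum $\sum_k\theta(m_k)t_k$, where $t_k\in\mc B$ and the $m_k$ are slices of $\gamma(m)$.
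\end{enumerate}
\end{lemma}

\begin{proof}
Let $(f_k)$ be a frame in $\mc I(\sH,\beta)$, and take $e\in\mc I(\sH,\alpha)$, $f\in\mc I(\sH,\beta)$. Every $x\in\Li(\GG)$ commutes with $\wh\beta(B)$, so (G1) gives
\[
w_{e,f}^*x=f_{[1]}^*W^*(1\otimes x)e_{[1]}=f_{[1]}^*\Delta(x)W^*e_{[1]}=\sum_k\Delta_{f,f_k}(x)\,w_{e,f_k}^*.
\]
The operators $w_{e,f}$ commute with $\beta(B)$ by (G3). We claim that for $m\in M$,
\begin{equation}\label{eq:move}
(w_{e,f}^*\otimes1)\gamma(m)=\sum_k\gamma(\gamma_{f,f_k}(m))\,(w_{e,f_k}^*\otimes1).
\end{equation}
The right hand side is a row--column sum, because
\[
\sum_k\gamma_{f,f_k}(m)\gamma_{f,f_k}(m)^*=\gamma_{f,f}(mm^*),\qquad\sum_k w_{e,f_k}w_{e,f_k}^*=e_{[1]}^*e_{[1]}.
\]
Apply $g_{[2]}^*(\cdot)h_{[2]}$ to both sides of \eqref{eq:move}, where $g,h\in\mc I(\sK)$. By \eqref{eq:coass}, the result is the preceding identity for $x=m^{g,h}$. This proves \eqref{eq:move}.

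Now identify $\sL=\ell^2(I)\otimes\sH$, so that $\theta=1\otimes\gamma$. Let $\mc T$ consist of the operators $1\otimes w_{e,f}^*\otimes1$ together with all of $\bigl(\B(\ell^2(I))\bar\otimes\Li(\GG)'\bigr)\otimes1$. The latter algebra commutes with $\theta(M)$, so (2) holds. Property (1) follows from (G2) and (G3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Amplifying $\rho$ and $\mc Z$ does not change $N$, so we may assume that $\rho$ is large. Fix an isometry $v\in\mc I(\sL)$. Put
\[
P=M\vee N,\qquad S=\overline{\lin}\,\theta(M)N^{\sL},\qquad S_0=\overline{\lin}\,MN.
\]
We take the Egorov closure of $S$ over $N^{\sL}$, and that of $S_0$ over $N$.

\emph{Claim 1.} $\ball(P^{\sL})$ is contained in the $\sigma$-weak closure of $\ball(S)$.

Apply Proposition \ref{prop:criterion} with $A=\theta(M)$ and $R=N^{\sL}$. The resulting algebra $\mc Q$ contains $\theta(M)$. It contains $\mc Z$, because $\mc Z\subseteq N^{\sL}$ and so $z\theta(m)=\theta(m)z\in S$ for $z\in\mc Z$. It contains $\mc T$ by Lemmas \ref{lem:move}(2) and \ref{lem:sharp}(3), because $\mc B\subseteq N^{\sL}$. Since $\mc Q$ is norm closed, Lemma \ref{lem:move}(1) shows that it contains a self-adjoint set generating $\mc B\vee\theta(M)\vee\mc Z$. This von Neumann algebra equals $P^{\sL}$, by \eqref{eq:gen} and Lemma \ref{lem:amp}(3) applied to $\theta(M)\cup\mc Z$. The claim follows.

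\emph{Claim 2.} The normal contraction $\Phi(z)=z_{v,v}$ maps $S$ into $S_0^\sharp$.

For $m\in M$ and $y\in N^{\sL}$, equation \eqref{eq:prod} gives the row--column sum
\[
\Phi(\theta(m)y)=\sum_k\gamma_{v,r_k}(m)\,y_{r_k,v},
\]
with $\gamma_{v,r_k}(m)\in M\subseteq S_0$ and $y_{r_k,v}\in N$. It lies in $S_0^\sharp$ by Lemma \ref{lem:sharp}(3). As $S_0^\sharp$ is a norm closed subspace, the claim follows.

By Lemma \ref{lem:amp}(1), $\ball(P)=\Phi(\ball(P^{\sL}))$. The two claims place this set in the $\sigma$-weak closure of $\ball(S_0^\sharp)$. By Lemma \ref{lem:sharp}(1), it lies in the $\sigma$-weak closure of $\ball(S_0)$. Finally, $\ball(\lin MN)$ is norm dense in $\ball(S_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:commute}, Theorem \ref{thm:one} applies to $M=\iota_1(M_1)$, $\rho=\rho_1$ and $\mc Z=\theta_2(M_2)$. The slices of $\mc Z$ are the operators $\iota_2(\gamma^2_{r,s}(m))$, so $N=\iota_2(M_2)$ by \eqref{eq:gen}.
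\end{proof}

\begin{remark}
Replacing $M_1$ by $M_1\otimes\mathrm{M}_n(\CC)$ gives Kaplansky density at every matrix level. So the completely bounded norm of a normal map on $M_1\btp_BM_2$ can be computed on finite sums of simple tensors.
\end{remark}

\subsection{Existence of pairings}\label{sec:pairings}

\begin{proposition}\label{prop:dual}
Every measured quantum groupoid $\GG_1=\GG$ is paired with $\GG_2=\wh\GG$. One can take $\sK_0=\sL=\sH$, the identity representations for $\pi_1,\pi_2,\rho_1$, and $\rho_2=\Ad(u)$.
\end{proposition}

\begin{proof}
Condition (P1) follows from (G4). Condition (P2) holds because $\beta(B)\subseteq\Li(\wh\GG)'$ and $\wh\beta(B)\subseteq\Li(\GG)'$. For $x\in\Li(\GG)$, coassociativity together with (G1) and (G4) gives
\[
V_{[12]}\Delta(x)_{[13]}V_{[12]}^*=W_{[23]}^*\Delta(x)_{[13]}W_{[23]}\quad\text{on }\sH\,{}_\beta\!\otimes_\alpha\sH\,{}_\beta\!\otimes_\alpha\sH.
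\]
Thus $Y=W_{[23]}V_{[12]}$ satisfies $Y\Delta(x)_{[13]}=\Delta(x)_{[13]}Y$. In both the source and the target of $Y$, legs $1$ and $3$ form $\sH\,{}_\beta\!\otimes_\alpha\sH$. In the source, $\beta$ on leg $2$ is balanced with $\wh\alpha$ on leg $1$. In the target, $\alpha$ on leg $2$ is balanced with $\wh\beta$ on leg $3$. So for $e\in\mc I(\sH,\alpha)$ and $f\in\mc I(\sH,\beta)$, the operator $e_{[2]}^*Yf_{[2]}$ acts on $\sH\,{}_\beta\!\otimes_\alpha\sH$ and commutes with $\Delta(x)$. By (G4), $Y=u_{[1]}W_{[23]}W_{[21]}u_{[1]}^*$. Hence (G1) gives
\[
e_{[2]}^*Yf_{[2]}=(u\otimes1)\wh\Delta(w_{e,f})(u^*\otimes1)=(\rho_2*\pi_2)\wh\Delta(w_{e,f}).
\]
Since the $w_{e,f}$ span a dense subspace of $\Li(\wh\GG)$, this proves (P3).
\end{proof}

The next result is the construction of Heisenberg and anti-Heisenberg pairs from \cite[Section 3]{MRW}. We verify it in the conventions of \cite{DK1}, where a \emph{bicharacter} is a unitary $X\in\Li(\wh\GG_1)\bar\otimes\Li(\wh\GG_2)$ with $(\wh\Delta^1\otimes\id)X=X_{[13]}X_{[23]}$ and $(\id\otimes\wh\Delta^2)X=X_{[13]}X_{[12]}$.

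\begin{proposition}\label{prop:bichar}
Let $\GG_1,\GG_2$ be locally compact quantum groups with a bicharacter $X$. The representations $\pi_1(x)=X(x\otimes1)X^*$ and $\pi_2(y)=1\otimes y$ on $\sK_0=\Lt(\GG_1)\otimes\Lt(\GG_2)$ are part of a pairing.
\end{proposition}

\begin{proof}
Let $W^i$ be the multiplicative unitary of $\GG_i$, and let $R_i,\wh R_i$ be the unitary antipodes of $\GG_i,\wh\GG_i$. Put $\sL=\overline{\sK_0}$ and $\rho_i(x)=\pi_i(R_i(x))^\top$, where $\top$ is the transpose. Since $B=\CC$, only (P3) needs proof. On $\sK_0\otimes\Lt(\GG_1)\otimes\Lt(\GG_2)$, the bicharacter equations read
\[
W^1_{[13]}X_{[12]}W^{1*}_{[13]}=X_{[32]}X_{[12]},\qquad W^2_{[24]}X_{[32]}W^{2*}_{[24]}=X_{[32]}X_{[34]}.
\]
Let $P_i=(\pi_i\otimes\id)W^i$ and $Q_i=(\rho_i\otimes\id)W^i$, with the second leg of $W^i$ placed in leg $i+2$. The first equation gives $P_1=X_{[32]}^*W^1_{[13]}$. Since $P_2=W^2_{[24]}$, the second one gives
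\[
P_1P_2=X_{[34]}P_2P_1.
\]
Apply the anti-isomorphism $\top\otimes\wh R_1\otimes\wh R_2$. We have $(R_i\otimes\wh R_i)W^i=W^i$ and $(\wh R_1\otimes\wh R_2)X=X$ (see \cite{KV} and \cite[Remark 2.2]{DK1}), so we obtain $Q_2Q_1=Q_1Q_2X_{[34]}$. On $\sL\otimes\sK_0\otimes\Lt(\GG_1)\otimes\Lt(\GG_2)$, the operators $P_i$ and $Q_j$ commute for $i\ne j$. Therefore
\[
(Q_1P_1)(Q_2P_2)=Q_1Q_2X_{[34]}P_2P_1=(Q_2P_2)(Q_1P_1).
\]
Since $Q_iP_i=((\rho_i\otimes\pi_i)\Delta^i\otimes\id)W^i$, slicing legs $3$ and $4$ proves (P3).
\end{proof}

\begin{corollary}\label{cor:DK}
In every braided tensor product $M_1\btp M_2$ in the sense of \cite[Definition 4.1]{DK1}, the span of the simple tensors is Kaplansky dense in $\iota_1(M_1)\vee\iota_2(M_2)$. In particular, \cite[Theorem 4.9]{DK1} follows.
\end{corollary}

\begin{proof}
By \cite[Proposition 4.3]{DK1}, an amplification of the pair of embeddings used there is unitarily equivalent to the pair $m\mapsto X_{[13]}\gamma^1(m)_{[12]}X_{[13]}^*$, $m'\mapsto\gamma^2(m')_{[34]}$. Up to the order of legs, this is our pair $(\iota_1,\iota_2)$ for the pairing of Proposition \ref{prop:bichar}. Apply Theorem \ref{thm:main}.
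\end{proof}

\section{Dual operator spaces and the approximation property}\label{sec:spaces}

\subsection{The exchange relation}
Let $\GG$ act on $M$, and recall the notation $E_\circ$ from Section \ref{sec:actions}. A $\sigma$-weakly closed subspace $E\subseteq M$ is \emph{invariant} if $E_\circ\subseteq E$, and \emph{non-degenerate} if $E_\circ=E$. The following form of the Podleś condition adapts an argument known for quantum groups (cf.\ \cite{BSV,KS}).

\begin{lemma}\label{lem:podles}
Let $\rho$ be large and $\theta=(\rho*\id)\gamma$. If $E\subseteq M$ is invariant, then
\[
[\theta(E)\mc B]=[\mc B\theta(E)]=(E_\circ)^{\sL}.
\]
Moreover, $M$ itself is non-degenerate.
\end{lemma}

\begin{proof}
The elements $t\in\mc B$ with $t[\theta(E)\mc B]\subseteq[\theta(E)\mc B]$ form a $\sigma$-weakly closed unital algebra. By Lemma \ref{lem:move}, this algebra contains $\mc T$ and hence equals $\mc B$. So $[\theta(E)\mc B]=[\mc B\theta(E)\mc B]=(E_\circ)^{\sL}$. Applying this to $E^*$ gives the other equality. For $E=M$ it follows that $(M_\circ)^{\sL}=\theta(M)\vee\mc B$, which equals $M^{\sL}$ by \eqref{eq:bidual}. Now use Lemma \ref{lem:amp}(1).
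\end{proof}

\begin{theorem}\label{thm:exchange}
In the setting of Theorem \ref{thm:main}, let $E_i\subseteq M_i$ be non-degenerate subspaces. Then
\[
[\iota_1(E_1)\iota_2(E_2)]=[\iota_2(E_2)\iota_1(E_1)].
\]
In particular, this space is an algebra if $E_1$ and $E_2$ are algebras.
\end{theorem}

\begin{proof}
Amplify $\sL$ so that $\rho_1$ and $\rho_2$ are both large, and identify $E_i$ with $\iota_i(E_i)$. Lemmas \ref{lem:amp}(2) and \ref{lem:podles} give
\[
[E_1E_2]^{\sL}=[\theta_1(E_1)\mc B\,E_2^{\sL}]=[\theta_1(E_1)E_2^{\sL}]=[\theta_1(E_1)\theta_2(E_2)\mc B].
\]
The same holds with the indices exchanged. By Lemma \ref{lem:commute}, $[E_1E_2]^{\sL}=[E_2E_1]^{\sL}$, and Lemma \ref{lem:amp}(1) finishes the proof.
\end{proof}

\subsection{Necessity of non-degeneracy}
For the rest of this section $B=\CC$. Let $\gamma$ be an action of a locally compact quantum group $\KK$ on $N$, and write $\sH=\Lt(\KK)$. For an invariant subspace $Y\subseteq N$, put
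\[
Y^\ltimes=[(\Li(\wh\KK)\otimes1)\gamma(Y)]\ \subseteq\ Y^{\ltimes}_{\mc F}=(\KK\ltimes N)\cap(\B(\sH)\bar\otimes Y).
\]
Equation \eqref{eq:move}, applied to $Y$ and $Y^*$, shows that $Y^\ltimes=[\gamma(Y)(\Li(\wh\KK)\otimes1)]$. Consider two conditions on $\KK$:
\begin{itemize}
\item[$(\mathrm F_\KK)$] $Y^\ltimes=Y^\ltimes_{\mc F}$ for all $N$ and all invariant $Y\subseteq N$;
\item[$(\mathrm N_\KK)$] for all $N$, every invariant $Y\subseteq N$ is non-degenerate.
\end{itemize}
Neither condition changes when $\KK$ is replaced by $\KK^{op}$, as one sees by applying the anti-isomorphism $\wh J(\cdot)^*\wh J\otimes\top$.

By \cite[Theorem 4.1]{CDK}, $\KK$ has the \emph{approximation property} (AP) if and only if the weak$^*$ and Fubini crossed products agree for every dual operator space with an action of $\KK$. Every such space embeds, through its action, as an invariant subspace $Y$ of a von Neumann algebra $N$. The two crossed products of $N$ agree \cite[Theorems 2.6, 2.7]{Va}, so those of $Y$ are $Y^\ltimes$ and $Y^\ltimes_{\mc F}$. Thus AP for $\KK$ is equivalent to $(\mathrm F_\KK)$. We need the dual formulation, which for classical groups is due to Andreou \cite{An}.

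\begin{lemma}\label{lem:AP}
A locally compact quantum group $\GG$ has AP if and only if $(\mathrm N_{\wh\GG})$ holds.
\end{lemma}

\begin{proof}
Let $\KK,N,Y$ be as above, and let $\wh\gamma$ be the dual action of $\wh\KK^{op}$ on $\KK\ltimes N$. The space $Y^\ltimes$ is $\wh\gamma$-invariant. So is $Y^\ltimes_{\mc F}$, because $\wh\gamma$ is implemented by a unitary which does not involve the leg of $N$. By biduality \cite[Theorem 2.6]{Va}, the map $\Psi=\Ad(W_{[12]})(\id\otimes\gamma)$ is an isomorphism from $\B(\sH)\bar\otimes N$ onto the double crossed product. It restricts to $\wh\gamma$ on $\KK\ltimes N$, and $\Psi(x\otimes1)=x\otimes1\otimes1$ for $x\in\Li(\KK)'$. Since $Y^\ltimes$ is a bimodule over $\Li(\wh\KK)\otimes1$, we also have
\begin{equation}\label{eq:Psi}
\Psi(\B(\sH)\bar\otimes Y)\subseteq\B(\sH)\bar\otimes Y^\ltimes.
\end{equation}

Assume $(\mathrm F_{\wh\KK})$, and let $y\in Y$. By \eqref{eq:Psi},
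\[
\Psi(1\otimes y)\in(Y^\ltimes)^\ltimes_{\mc F}=(Y^\ltimes)^\ltimes=\Psi\bigl([(\Li(\KK)'\otimes1)Y^\ltimes]\bigr).
\]
So $1\otimes y\in[(\B(\sH)\otimes1)\gamma(Y)]$, and slicing gives $y\in Y_\circ$. This proves $(\mathrm N_\KK)$.

Assume instead $(\mathrm N_{\wh\KK})$. Then $Y^\ltimes_{\mc F}$ is the closed span of the slices of $\wh\gamma(Y^\ltimes_{\mc F})=\Psi(Y^\ltimes_{\mc F})$. These slices lie in $Y^\ltimes$ by \eqref{eq:Psi}, which proves $(\mathrm F_\KK)$. Apply the first implication to $\KK=\wh\GG$ and the second to $\KK=\GG$.
\end{proof}

\begin{theorem}\label{thm:AP}
Let $\GG$ be a locally compact quantum group. Consider actions $\wh\GG\curvearrowright M_1$ and $\GG\curvearrowright M_2$, with the multiplicative unitary $W$ of $\GG$ as the bicharacter.
\begin{enumerate}
\item Let $A\subseteq M_1$ be any $\sigma$-weakly closed unital subalgebra. Then $[\iota_1(A)\iota_2(M_2)]$ is an algebra for every action $\GG\curvearrowright M_2$ if and only if $A$ is non-degenerate.
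\item The space $[\iota_1(A_1)\iota_2(A_2)]$ is an algebra for all actions and all invariant unital subalgebras $A_i\subseteq M_i$ if and only if both $\GG$ and $\wh\GG$ have AP.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Sufficiency follows from Lemma \ref{lem:podles} and Theorem \ref{thm:exchange}. For necessity, let $\sH=\Lt(\GG)$ and take $M_2=\B(\CC\oplus\sH)$, with the action implemented by $1\oplus W$. In the model of \cite[Definition 4.1]{DK1}, on the space $\sK_1\oplus(\sK_1\otimes\sH)$, we have
\[
\iota_1(x)=x\oplus\gamma^1(x)_{[21]},\qquad\iota_2(y)=1\otimes y.
\]
If $[\iota_1(A)\iota_2(M_2)]$ is an algebra, it contains $\iota_2(M_2)\iota_1(A)$. Regard vectors $\xi\in\sH$ as operators $\CC\to\sH$, and compare the two off-diagonal corners. For $x\in A$ we obtain
\[
x\otimes\xi\in[\gamma^1(A)_{[21]}(1\otimes\sH)],\qquad(1\otimes\xi^*)\gamma^1(x)_{[21]}\in[A\otimes\sH^*].
\]
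The first relation gives $A\subseteq A_\circ$, and the second gives $A_\circ\subseteq A$.

(2) Sufficiency follows from Lemma \ref{lem:AP} and Theorem \ref{thm:exchange}. Suppose that $\GG$ does not have AP. By Lemma \ref{lem:AP}, there are an action $\wh\GG\curvearrowright M$ and an invariant subspace $E\subseteq M$ with $E_\circ\ne E$. Then
\[
A=\begin{pmatrix}\CC1&E\\0&\CC1\end{pmatrix}\subseteq M\otimes\mathrm M_2(\CC)
\]
is an invariant unital subalgebra with $A_\circ\ne A$, and (1) gives a counterexample. If $\wh\GG$ does not have AP, apply this case to $\wh\GG$ and take adjoints. Here we use that exchanging the factors and replacing $W$ by $W_{[21]}^*$ gives an isomorphic pair of embeddings \cite[Proposition 4.14]{DK1}.
\end{proof}

For example, the equivalent conditions in (2) hold for every amenable locally compact group. They fail for $\mathrm{SL}_3(\mathbb Z)$, which does not have AP \cite{LS}.

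\section{Examples}\label{sec:examples}

\subsection{Example 1}
A locally compact quantum group $\GG$ is \emph{regular} if the operators $(\eta^*\otimes1)W(1\otimes\zeta)$, with $\eta,\zeta\in\sH=\Lt(\GG)$, span a norm dense subspace of the compact operators. Non-regular quantum groups exist; see \cite{BSV}. For each of them, the span in Corollary \ref{cor:DK} can fall outside the scope of Kaplansky's theorem, even after norm closure.

\begin{proposition}\label{prop:nonreg}
Let $\GG$ be non-regular, and take $W$ as the bicharacter. Let $\wh\GG$ and $\GG$ act on $M_1=M_2=\B(\CC\oplus\sH)$, each through the sum of its trivial and regular representations. Then $S=\overline{\lin}\,\iota_1(M_1)\iota_2(M_2)$ is neither self-adjoint nor an algebra.
\end{proposition}

\begin{proof}
In the model of \cite{DK1}, $\iota_1(x)\iota_2(y)=X(x\otimes1)X^*(1\otimes y)$, where $X$ equals $W$ on $\sH\otimes\sH$ and $1$ on the other three summands. The corner of $S$ from $\CC\otimes\sH$ to $\sH\otimes\CC$ is the space of compact operators. The opposite corner is the norm closed span of the operators $(\eta^*\otimes1)W^*(1\otimes\zeta)$. Since $W^*=(\wh J\otimes J)W(\wh J\otimes J)$, self-adjointness of $S$ would imply regularity. If $S$ were an algebra, it would contain $\iota_2(M_2)\iota_1(M_1)$, and so it would be self-adjoint.
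\end{proof}

\subsection{Example 2}
One may ask whether a quantum groupoid is needed at all. Let $M\subseteq\B(\sK_1)$ and $N\subseteq\B(\sK_2)$ be von Neumann algebras. Let $X$ be a \emph{biunitary} on $\sK_1\otimes\sK_2$, that is, a unitary whose partial transpose is also unitary. Suppose that
\begin{equation}\label{eq:compat}
X(M\otimes1)X^*\subseteq M\bar\otimes\B(\sK_2),\qquad X^*(1\otimes N)X\subseteq\B(\sK_1)\bar\otimes N.
\end{equation}
In finite dimensions, the map $x\otimes y\mapsto X(x\otimes1)X^*(1\otimes y)$ is a linear bijection of $\B(\sK_1\otimes\sK_2)$. By counting dimensions, it maps $M\otimes N$ onto the algebra $(M\otimes\B(\sK_2))\cap X(\B(\sK_1)\otimes N)X^*$. We show that the corresponding statement is false in infinite dimensions.

Let $\Omega=[0,1]^{\mathbb N}$ with the product measure, and put $g(\omega)=\omega_1^{-1/2}-2$. Then $g\in\mathrm L^1(\Omega)\setminus\Lt(\Omega)$ and $\int g=0$.

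\begin{lemma}\label{lem:basis}
There is an orthonormal basis $(h_j)_{j\ge0}$ of $\Lt(\Omega)$, consisting of $\pm1$-valued functions, such that $h_0=1$ and $\int gh_j=0$ for all $j$.
\end{lemma}

\begin{proof}
Let $\mc D$ be the space of bounded real functions $f$ which depend on finitely many coordinates and satisfy $\int gf=0$. It is the kernel of an unbounded functional on a dense subspace of the real $\Lt$-space, so it is dense there. Call a finite orthonormal set of $\pm1$-valued functions in $\mc D$ \emph{admissible}. We claim that for every admissible $F$ and every $f\in\mc D$, there is an admissible $F'\supseteq F$ with
\[
\dist(f,\lin F')^2\le\tfrac34\dist(f,\lin F)^2.
\]
The lemma follows by starting from $\{1\}$ and applying the claim along a dense sequence in $\mc D$ in which each term is repeated infinitely often.

We may assume $f\notin\lin F$. Let $r\in\mc D$ be the normalised component of $f$ orthogonal to $F$. Choose an integer $n\ge\max(2,\|r\|_\infty^2)$ and put $\mu=\sqrt n\,r/2$, so that $|\mu|\le n$. Let $\mc F$ be the $\sigma$-algebra generated by finitely many coordinates, including all those on which $g$, $r$ and $F$ depend. We make the following random choices using finitely many further coordinates.

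Let $s_0$ take the two values in $\{-n,-n+2,\dots,n\}$ which surround $\mu$, and let $s_1$ take the values $\pm n$, in such a way that $\mathbb E(s_0|\mc F)=\mathbb E(s_1|\mc F)=\mu$. Then
\[
\mathbb Es_0^2\le n/4+1\le n\le n^2=\mathbb Es_1^2.
\]
Choosing between $s_0$ and $s_1$ with an independent, suitably biased coin, we obtain $s$ with $\mathbb E(s|\mc F)=\mu$ and $\mathbb Es^2=n$. Given $\mc F$ and $s$, choose $(k_1,\dots,k_n)$ uniformly among the sign vectors with sum $s$. By symmetry,
\[
\mathbb E(k_i|\mc F)=\frac{r}{2\sqrt n},\qquad\mathbb E(k_ik_j)=\frac{\mathbb Es^2-n}{n(n-1)}=0\quad(i\ne j).
\]
The first formula shows that $k_i\perp F$ and $\int gk_i=0$. Hence $F'=F\cup\{k_1,\dots,k_n\}$ is admissible. Its span contains the unit vector $s/\sqrt n$, whose inner product with $r$ is $1/2$. This proves the claim.
\end{proof}

We now apply to this basis the usual passage from a Hadamard matrix to a magic unitary (see \cite{BN}).

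\begin{proposition}\label{prop:hadamard}
Let $\sK_1=\sK_2=\Lt(\Omega)$, $M=\Li(\Omega)$ and $N=\B(\Lt(\Omega))$. There is a biunitary $X$ satisfying \eqref{eq:compat} such that $S=[X(M\otimes1)X^*(1\otimes N)]$ is not an algebra.
\end{proposition}

\begin{proof}
Let $(e_{jk})$ be the matrix units of the basis $(h_j)$, and let $p_{jk}$ be the projection onto $\CC h_jh_k$. Define self-adjoint unitaries
\[
D=\sum_j h_j\otimes e_{jj}\in M\bar\otimes N,\qquad X=D\Sigma D=\sum_{j,k}p_{jk}\otimes e_{jk}.
\]
Since $p_{jk}=p_{kj}$, the unitary $X$ equals its partial transpose. For $m\in M$ we have $X(m\otimes1)X^*=D(1\otimes m)D\in M\bar\otimes N$, so \eqref{eq:compat} holds. Moreover,
\[
X(m\otimes1)X^*(1\otimes e_{jk})=D(h_j\otimes me_{jk}).
\]
Regard $g$ as a non-zero normal functional on $M$. By the last formula, $g\otimes\id$ vanishes on $DS$. Hence $S\ne M\bar\otimes N$.

Suppose that $S$ is an algebra. Then it is a von Neumann algebra between $1\otimes N$ and $M\bar\otimes N$, so $S=M_0\bar\otimes N$ for a von Neumann subalgebra $M_0\subseteq M$. The $(j,0)$ entry of $D(1\otimes h_j)D$ is $h_j$, so $M_0$ contains every $h_j$. These functions are total in $\Lt(\Omega)$, so the conditional expectation onto $M_0$ is the identity. Thus $S=M\bar\otimes N$, a contradiction.
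\end{proof}

\begin{thebibliography}{99}

\bibitem{An} D.~Andreou, \emph{Crossed products of dual operator spaces and a characterization of groups with the approximation property}, arXiv:2004.07169.

\bibitem{BSV} S.~Baaj, G.~Skandalis and S.~Vaes, \emph{Non-semi-regular quantum groups coming from number theory}, Comm. Math. Phys. 235 (2003).

\bibitem{BN} T.~Banica and R.~Nicoara, \emph{Quantum groups and Hadamard matrices}, Panamer. Math. J. 17 (2007).

\bibitem{CDK} J.~Crann, J.~De Ro and J.~Krajczok, \emph{Actions of quantum groups on dual operator spaces and their crossed products}, arXiv:2609.02822.

\bibitem{DK1} K.~De Commer and J.~Krajczok, \emph{Braided tensor product of von Neumann algebras}, arXiv:2412.17444.

\bibitem{DK2} K.~De Commer and J.~Krajczok, \emph{The standard construction for cocycle twisted and braided tensor product W$^*$-algebras}, arXiv:2508.00595.

\bibitem{E1} M.~Enock, \emph{Measured quantum groupoids in action}, Mém. Soc. Math. Fr. 114 (2008); arXiv:0710.5364.

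\bibitem{E2} M.~Enock, \emph{Measured quantum groupoids with a central basis}, J. Operator Theory 66 (2011); arXiv:0808.4052.

\bibitem{ET} M.~Enock and T.~Timmermann, \emph{Measured quantum transformation groupoids}, arXiv:1501.06422.

\bibitem{Ho} C.~Houdayer, \emph{A new construction of factors of type $\mathrm{III}_1$}, J. Funct. Anal. 242 (2007).

\bibitem{KS} P.~Kasprzak and P.~M.~So{\l}tan, \emph{Quantum groups with projection on von Neumann algebra level}, J. Math. Anal. Appl. 427 (2015).

\bibitem{KV} J.~Kustermans and S.~Vaes, \emph{Locally compact quantum groups in the von Neumann algebraic setting}, Math. Scand. 92 (2003).

\bibitem{LS} V.~Lafforgue and M.~de la Salle, \emph{Noncommutative $L^p$-spaces without the completely bounded approximation property}, Duke Math. J. 160 (2011).

\bibitem{Le} F.~Lesieur, \emph{Measured quantum groupoids}, Mém. Soc. Math. Fr. 109 (2007).

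\bibitem{MRW} R.~Meyer, S.~Roy and S.~L.~Woronowicz, \emph{Quantum group-twisted tensor products of $\mathrm C^*$-algebras}, Internat. J. Math. 25 (2014); arXiv:1305.0635.

\bibitem{Mo} M.~S.~M.~Moakhar, \emph{Amenable actions of discrete quantum groups on von Neumann algebras}, arXiv:1803.04828.

\bibitem{NV} R.~Nest and C.~Voigt, \emph{Equivariant Poincaré duality for quantum group actions}, J. Funct. Anal. 258 (2010).

\bibitem{Sa} K.~Saitô, \emph{Non-commutative extension of Lusin's theorem}, Tôhoku Math. J. 19 (1967).

\bibitem{T1} M.~Takesaki, \emph{Theory of operator algebras I}, Springer, 2002.

\bibitem{T2} M.~Takesaki, \emph{Theory of operator algebras II}, Springer, 2003.

\bibitem{Va} S.~Vaes, \emph{The unitary implementation of a locally compact quantum group action}, J. Funct. Anal. 180 (2001).

\end{thebibliography}

\end{document}
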